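# A short proof of Bryc's theorem on random fields with linear regressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc identified the marginal laws of stationary sequences with linear two-sided regressions and quadratic two-sided conditional variances. We give a short, self-contained proof. The two regression hypotheses can be written in the same telescoping form. A one-line lemma about this form then gives the one-sided conditional mean, the one-sided conditional variance, and the $q$-Hermite eigenfunction property. Finiteness of all moments follows from two pointwise inequalities.

## 1. The theorem

Let $(X_k)_{k\in\mathbb Z}$ be real random variables with $EX_k=0$ and $EX_k^2=1$. Put $\mathcal G_k=\sigma(X_j:j\ne k)$. Assume that, for all $k$,

$$E(X_k\mid\mathcal G_k)=a(X_{k-1}+X_{k+1}),\tag{1}$$

$$E(X_k^2\mid\mathcal G_k)=A(X_{k-1}^2+X_{k+1}^2)+BX_{k-1}X_{k+1}+C.\tag{2}$$

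A constant term in (1) would vanish by centering. With $\rho=EX_0X_1$ and $r_2=EX_0X_2$, assume also that

$$\rho\neq0,\qquad 1+r_2>2|\rho|,\qquad A(\rho^2+\rho^{-2})+B=1.\tag{3}$$

In particular $|\rho|<1$. Set $R=B(\rho+\rho^{-1})^2$.

**Theorem** (Bryc [1, Theorem 3.2]).

1. *If $0\le R<2$, the law of $X_k$ is uniquely determined by $\rho$ and $R$. It is symmetric and has bounded support. If $R=0$, then $X_k=\pm1$.*
2. *If $R=2$, then $X_k$ is standard normal.*
3. *If $R>2$, then $X_k$ has all moments, but its law is not determined by them.*

Bryc also assumes $L_2$-stationarity and equality of the marginal laws. These assumptions are known to be unnecessary [2, 3], and we do not use them.

### Previous proofs

The proof in [1] has five stages:

- One-sided regressions are found by induction on the length of a gap in the conditioning, followed by a limit.
- A separate calculation gives the one-sided conditional variance.
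- Finiteness of all moments is quoted from [4]. That result and its refinements [5, 6] rest on tail estimates.
- The $q$-Hermite polynomials are shown to be eigenfunctions of conditional expectation, by deriving and solving a pair of equations for mixed moments.
- Orthogonality is deduced, and the criteria of Carleman and Berezanskii are applied.

Matysiak and Szabłowski [2] simplified the analysis of (1) and removed assumptions; we follow the account of that work in [3]. Their later treatment [3] still takes the other four stages from [1]. Bryc, Matysiak and Wesołowski [5] treat a larger class of continuous-time processes through a $q$-commutation equation and an induction on conditional moments. Existence for $R>2$ is studied in [7, 8].

### What is new

The contribution is the proof, which has two main simplifications.

- **One lemma replaces the first, second and fourth stages.** Hypotheses (1) and (2) take the common form (5) below, with $c=\rho$ and $c=\rho^2$. In the eigenfunction induction, Lemma 1 then shows that the error term has two different eigenvalues, so it is zero. There is no system of moment equations to solve.
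- **Integrability takes a few lines.** Lemma 2 uses no tail estimates and no truncation.

The last stage is also done directly. Beyond basic probability, we use only that compactly supported laws and the normal law are determined by their moments, and that nonconstant Hermite polynomials have mean zero under $N(0,1)$.

Several ingredients are borrowed. The parameter $q$ and the eigenfunction strategy are Bryc's. Conditioning a product in two ways goes back to Plucińska [9]. The polynomials $u,v$ below are the Al-Salam–Chihara polynomials of degrees one and two, whose role in this problem was found in [7].

### Notation

Assume $R\ge0$ from now on, and put

$$N=1+\rho^4(R-1)>0,\qquad q=\frac{\rho^4+R-1}{N},\qquad \kappa=1-q\rho^4.$$

Then

$$1+q=\frac{(1+\rho^4)R}{N},\qquad 1-q=\frac{(1-\rho^4)(2-R)}{N},\qquad \kappa=\frac{1-\rho^8}{N}.\tag{4}$$

So the three cases of the theorem are $-1\le q<1$, $q=1$ and $q>1$, and $R=0$ means $q=-1$.

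Let $[n]=1+q+\dots+q^{n-1}$ for $n\ge 1$, and $[n]=0$ for $n\le0$. The monic $q$-Hermite polynomials are defined by $H_0=1$, $H_n=0$ for $n<0$, and

$$xH_n(x)=H_{n+1}(x)+[n]H_{n-1}(x)\qquad(n\ge0).\tag{H}$$

Write $E_k=E(\,\cdot\mid X_j,\ j\le k)$. Call $(Y_k)_{k\in\mathbb Z}$ a **$\lambda$-sequence** if each $Y_k$ is integrable and $\sigma(X_j:j\le k)$-measurable, and

$$E_kY_{k+1}=\lambda Y_k\quad\text{for all }k.$$

For fixed $\lambda$ these sequences form a vector space. Only the zero sequence is a $\lambda$-sequence for two different values of $\lambda$.

## 2. Three lemmas

**Lemma 1.** *Let $0<|c|<1$. For each $k$ let $W_k$ be an integrable function of $(X_k,X_{k+1})$, and suppose that*

$$E(W_k-cW_{k+1}\mid\mathcal G_{k+1})=0\quad\text{for all }k.\tag{5}$$

*(a) If $(f(X_k))$ is a $\lambda$-sequence and all products $W_kf(X_j)$ are integrable, then $Y_k=E_k[W_kf(X_{k+1})]$ is a $(\lambda/c)$-sequence.*

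*(b) If $\sup_kE|W_k|<\infty$, then $E_kW_k=0$.*

*Proof.* (a) We have

$$\lambda Y_k=E_k[W_kf(X_{k+2})]=c\,E_k[W_{k+1}f(X_{k+2})]=c\,E_kY_{k+1}.$$

The outer equalities follow by inserting $E_{k+1}$, and the middle one by conditioning on $\mathcal G_{k+1}$.

(b) By (a) with $f=1$, we have $E_kW_k=c^mE_kW_{k+m}$. This tends to $0$ in $L^1$ as $m\to\infty$. ∎

**Lemma 2.** *Let $0<|\rho|<1$. If $E((Y-\rho X)^2\mid X)\le1$ and $E((X-\rho Y)^2\mid Y)\le1$, then $X$ and $Y$ have moments of all orders.*

*Proof.* Suppose that $E|X|^p+E|Y|^p<\infty$, as holds for $p=0$. Let $M=\min(|X|,|Y|)$. One of $|Y-\rho X|$ and $|X-\rho Y|$ is at least $(1-|\rho|)M$, so

$$(1-|\rho|)^2M^{p+2}\le |X|^p(Y-\rho X)^2+|Y|^p(X-\rho Y)^2 .$$

The right side has mean at most $E|X|^p+E|Y|^p$. Hence $M\in L^{p+2}$.

Next, $|\rho X|\le M+|Y-\rho X|$, whether $M=|X|$ or $M=|Y|$. Conditioning on $X$ gives

$$|\rho X|\le E(M\mid X)+1\in L^{p+2}.$$

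Thus $X\in L^{p+2}$, and by symmetry $Y\in L^{p+2}$. Induction finishes the proof. ∎

The third lemma is algebraic, and holds for any real $q$ and any $\rho\ne0$. Put

$$u(x,y)=y-\rho x,\qquad v(x,y)=(y-\rho x)(y-q\rho x)-(1-\rho^2).$$

Define a linear map $T:\mathbb R[x,y]\to\mathbb R[x]$ by

$$T[g(x)H_n(y)]=\rho^n g(x)H_n(x).$$

**Lemma 3.** *For $n\ge0$,*

$$T[uH_n(y)]=(1-\rho^2)\rho^{n-1}[n]\,H_{n-1}(x),\tag{6}$$

$$T[vH_n(y)]=(1-\rho^2)(1-q\rho^2)\rho^{n-2}[n][n-1]\,H_{n-2}(x).\tag{7}$$

*Proof.* We omit the argument $x$. By (H),

$$T[uH_n(y)]=\rho^{n+1}H_{n+1}+\rho^{n-1}[n]H_{n-1}-\rho^{n+1}\bigl(H_{n+1}+[n]H_{n-1}\bigr),$$

which is (6). Also by (H),

$$vH_n(y)=u\cdot\bigl(H_{n+1}(y)+[n]H_{n-1}(y)-q\rho xH_n(y)\bigr)-(1-\rho^2)H_n(y).$$

Apply (6) and use $[n+1]-1=q[n]$. This gives

$$T[vH_n(y)]=(1-\rho^2)[n]\Bigl(\rho^{n-2}[n-1]H_{n-2}+q\rho^n(H_n-xH_{n-1})\Bigr).$$

For $n=0$ this vanishes. For $n\ge1$, substituting $H_n-xH_{n-1}=-[n-1]H_{n-2}$ gives (7). ∎

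## 3. Proof of the theorem

### Step 1. Both hypotheses have the form (5)

Multiplying (1) for $k=1$ by $X_0$ and taking means gives $\rho=a(1+r_2)$. By (3), $0<|a|<1/2$, so $a=r/(1+r^2)$ for some $r$ with $0<|r|<1$. Put $U_k=X_{k+1}-rX_k$. Then

$$U_k-rU_{k+1}=(1+r^2)\bigl(X_{k+1}-a(X_k+X_{k+2})\bigr).$$

By (1), the sequence $(U_k)$ satisfies (5) with $c=r$. Lemma 1(b) gives $E_kX_{k+1}=rX_k$. Therefore

$$r=\rho,\qquad U_k=u(X_k,X_{k+1}),\qquad EX_jX_k=\rho^{|j-k|}.$$

In particular, the reversed sequence $(X_{-k})$ satisfies (1)–(3) with the same constants.

We turn to (2). We have $B=a^2R$, and (4) gives $\kappa R=(1-\rho^4)(1+q)$. Together with the last condition in (3), this yields

$$\kappa B=a\rho(1-\rho^2)(1+q),\qquad \kappa A=a\rho(1-q\rho^2).$$

Consequently,

$$\begin{aligned}v(x,y)-\rho^2v(y,z)={}&\kappa\bigl(y^2-A(x^2+z^2)-Bxz\bigr)\\&-\rho(1+q)(x-\rho^2z)\bigl(y-a(x+z)\bigr)-(1-\rho^2)^2.\end{aligned}\tag{8}$$

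Indeed, since $a(1+\rho^2)=\rho$, both sides expand to

$$\kappa y^2-\rho(1+q)(x-\rho^2z)y+q\rho^2x^2-\rho^2z^2-(1-\rho^2)^2 .$$

Put $V_k=v(X_k,X_{k+1})$. By (1), (2) and (8), $E(V_k-\rho^2V_{k+1}\mid\mathcal G_{k+1})$ is a constant. The constant is zero, because $EX_kX_{k+1}=\rho$ gives $EV_k=0$ for all $k$. Thus $(V_k)$ satisfies (5) with $c=\rho^2$.

### Step 2. All moments are finite

Lemma 1(b) gives $E_kU_k=E_kV_k=0$. Since

$$V_k=U_k^2+(1-q)\rho X_kU_k-(1-\rho^2),$$

we get $E((X_{k+1}-\rho X_k)^2\mid X_k)=1-\rho^2$. By time reversal, the same holds with $X_k$ and $X_{k+1}$ interchanged. By Lemma 2, every $X_k$ has moments of all orders.

### Step 3. $(H_n(X_k))_k$ is a $\rho^n$-sequence for every $n\ge0$

This holds for $n=0,1$. Assume it holds for all degrees up to some $n\ge1$, and put

$$d_k=E_kH_{n+1}(X_{k+1})-\rho^{n+1}H_{n+1}(X_k).$$

If $F(x,y)$ is monic of degree $n+1$ in $y$, then $F=H_{n+1}(y)+\sum_{j\le n}g_j(x)H_j(y)$ for some polynomials $g_j$. The induction hypothesis therefore gives

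$$d_k=E_kF(X_k,X_{k+1})-(TF)(X_k).$$

Take $F=uH_n(y)$, and then $F=vH_{n-1}(y)$. By Lemma 3 there are constants $\alpha,\beta$, independent of $k$, such that

$$d_k=E_k[U_kH_n(X_{k+1})]-\alpha H_{n-1}(X_k),$$

$$d_k=E_k[V_kH_{n-1}(X_{k+1})]-\beta H_{n-3}(X_k).$$

By Lemma 1(a) and the induction hypothesis, both terms on the right of the first line are $\rho^{n-1}$-sequences. Likewise, both terms on the right of the second line are $\rho^{n-3}$-sequences (the last term is zero if $n<3$). Since $\rho^{n-1}\neq\rho^{n-3}$, we conclude that $d_k=0$. This completes the induction.

### Step 4. Identifying the law

Step 3 gives $EH_n(X_{k+1})=\rho^nEH_n(X_k)$. By time reversal, also $EH_n(X_k)=\rho^nEH_n(X_{k+1})$. Hence

$$EH_n(X_k)=0\qquad(n\ge1).\tag{9}$$

So $EX_k^m$ is the coefficient of $H_0$ in the expansion of $x^m$ in the basis $(H_n)$. It depends only on $q$ and $m$. It vanishes for odd $m$, because $H_n$ has the parity of $n$.

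**Case $-1\le q<1$.** Here $0\le[n]\le2/(1-q)$. Put $K=1+2/(1-q)$. By (H) and induction on $m$, the coefficients of $x^m$ in the basis $(H_n)$ are nonnegative and have sum at most $K^m$. Thus $EX_k^{2m}\le K^{2m}$ for all $m$, and $|X_k|\le K$ almost surely. The law is therefore determined by its moments. It is symmetric because its odd moments vanish.

If $q=-1$, then $H_4=(x^2-1)^2$, so (9) gives $X_k=\pm1$.

**Case $q=1$.** The $H_n$ are the Hermite polynomials. By (9), $X_k$ has the moments of $N(0,1)$, so it is standard normal.

**Case $q>1$.** It suffices to exhibit two different laws satisfying (9). Such laws are classical [10, 11], but we include a direct construction. It uses the two-point kernel that occurs in [7, 8].

Write $q=e^{2h}$ with $h>0$, and let $s(t)=2\sinh t/\sqrt{q-1}$. For the rest of this case, define $T$ and $v$ with $e^{-h}$ in place of $\rho$. The factor $1-q\rho^2$ in (7) then vanishes, so $T[vf(y)]=0$ for every polynomial $f$. Moreover, since $\sinh(t+h)\sinh(t-h)=\sinh^2t-\sinh^2h$,

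$$v(s(t),y)=y^2-2s(t)y\cosh h+s(t)^2-(1-q^{-1})=\bigl(y-s(t+h)\bigr)\bigl(y-s(t-h)\bigr).$$

It follows that, for every real $t$ and every polynomial $f(y)$,

$$e^{-t}f(s(t+h))+e^{t}f(s(t-h))=2\cosh t\;(Tf)(s(t)).\tag{10}$$

Indeed, both sides are linear in $f$, vanish on multiples of the quadratic $v(s(t),y)$, and agree for $f=1$ and $f=y$.

Let $w(t)=e^{-t^2/h}$, so that $w(t)e^{\mp t}=w(t\pm h)e^{\pm(t\pm h)}$. Fix $\theta\in[0,h)$ and define the absolutely convergent sums

$$S_n=\sum_{t\in\theta+h\mathbb Z}w(t)\cosh t\;H_n(s(t)).$$

Take $f=H_n$ in (10), multiply by $w(t)$, and sum over $t\in\theta+h\mathbb Z$. After shifting the two sums on the left, we get $2S_n=2e^{-nh}S_n$. Hence $S_n=0$ for $n\ge1$. The probability measure

$$\nu_\theta=\frac1{S_0}\sum_{t\in\theta+h\mathbb Z}w(t)\cosh t\;\delta_{s(t)}$$

therefore has the same moments as $X_k$. Different values of $\theta$ give disjoint supports, so these moments do not determine the law. ∎

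## 4. Remarks

**Other consequences.** Step 1 also proves Theorem 3.1 of [1], on correlations and one-sided regressions. Step 3 gives the eigenfunction property conditionally on the whole past, so it determines all mixed moments. For $0\le R\le2$ it therefore determines the law of the entire sequence, as was known [3].

**The weaker correlation hypothesis.** A note added to [1], credited to Matysiak, states that $1+r_2>2|\rho|$ can be weakened to $1+r_2>2\rho^2$. Our proof covers this version too. The weaker condition still gives $|\rho|<1$, so we need only check that $|a|<1/2$.

Multiplying (1) by $X_{k\pm1}$ and taking means shows that $EX_kX_{k+1}=\rho$ for all $k$. The residual $\varepsilon_k=X_k-a(X_{k-1}+X_{k+1})$ is orthogonal to $X_j$ for $j\ne k$, and

$$\sigma^2:=E\varepsilon_kX_k=1-2a\rho=1-\frac{2\rho^2}{1+r_2}>0.$$

With $\eta=\operatorname{sgn}a$, we get for every $m\geq1$

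$$0\le E\Bigl(\sum_{k=1}^m\eta^k\varepsilon_k\Bigr)^2=\sigma^2\bigl(m-2|a|(m-1)\bigr),$$

so $|a|\le1/2$. If $|a|=1/2$, then (1) makes the bounded sequence $\eta^nEX_0X_n$, $n\ge0$, affine and hence constant. This gives $\rho=\eta$, contradicting $|\rho|<1$.
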